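# Atkinson's optimum biased coin with a diverging number of covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clinical trials and online experiments often assign each unit to a treatment as soon as it arrives. Atkinson's optimum biased coin favors the arm that is more informative for a regression on the covariates. Its classical theory says that it removes four fifths of the covariate imbalance, but covers only a fixed number of covariates sampled independently across units. We analyze the design when the $p$ covariates are non-random and $p$ grows with the sample size $n$. Under a regularity condition on the covariates, the loss of information is asymptotically $p/5$ for all $p=o(n)$. With a start-up phase of negligible weight, we also obtain the covariance matrix of the assignments in operator norm, a central limit theorem, and an exactly unbiased regression estimator with conservative confidence intervals. These results allow $p=o(n/\log^2 n)$, and $p=o(n)$ if the allocation probabilities are bounded away from zero and one. The main tool is a Poincaré inequality for the assignment vector.

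## 1. Introduction

### 1.1 Sequential experiments and Atkinson's design

Suppose that $n$ units enter an experiment one at a time. Unit $t$ has covariates $x_t\in\mathbb R^p$, possibly including an intercept. It receives the treatment if $a_t=1$ and the control if $a_t=-1$. Let $X=(x_1,\dots,x_n)^\top$ have full column rank, and let $H=X(X^\top X)^{-1}X^\top$.

In a homoskedastic linear model, the variance of the least squares estimator of the treatment effect is proportional to $1/(n-L_n)$, where
$$L_n=a^\top Ha .$$
Imbalance therefore wastes the information in $L_n$ units, and $L_n$ is called the loss (Burman, 1996). Fair coins give $EL_n=p$.

Atkinson (1982) used optimal design theory to extend the biased coin of Efron (1971) to general covariates. His rule regresses the past assignments on the past covariates, computes the prediction $z_t$ at $x_t$, and treats unit $t$ with probability
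$$\frac{(1-z_t)^2}{(1-z_t)^2+(1+z_t)^2}.\tag{1}$$
The rule handles continuous covariates without discretization, and it is a standard benchmark for covariate-adaptive randomization (Atkinson, 2002, 2014).

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, $\preceq$ the positive semidefinite order, and $d_K$ the Kolmogorov distance.

### 1.2 Properties of the design with and without covariates

With an intercept alone, (1) belongs to the family of designs studied by Wei (1978) and Smith (1984a,b). Smythe and Wei (1983) obtained randomization-based limit laws for the related urn design by rewriting a linear statistic as a martingale.

With a fixed number of covariates that are independent and identically distributed across units, Smith (1984a) found the limiting loss $\chi^2_p/5$. Baldi Antognini and Zagoraiou (2011) studied related rules for categorical covariates, and Ma et al. (2020) derived the consequences of Smith's limit for model-based tests.

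To our knowledge, two questions have remained open. First, does the loss stay at $p/5$ when $p$ grows? The loss is a non-negligible fraction of $n$ only when $p$ is large, so this is where balancing matters most. Second, what is the randomization distribution of an estimator when the covariates and outcomes are fixed? In particular, can the rule inflate the variance for an outcome with a time trend or an omitted covariate? Efron (1971) called this risk accidental bias. Both questions are difficult because the feedback in (1) is nonlinear and not monotone, and it acts on a state of growing dimension.

### 1.3 Our contributions

We show that $EL_n/p\to1/5$ whenever $p=o(n)$ and the covariates accumulate at a regular rate. This holds for the unmodified rule (1), however the first $O(p)$ units are assigned.

We then give a randomization-based theory under a leverage condition alone. The assignment vector is close, in every direction, to an explicit linear transformation of martingale differences. This yields its covariance matrix and a Berry–Esseen bound. With a ridge start, the largest eigenvalue of the covariance matrix tends to one. Hence the design asymptotically does no harm for any outcome vector or arrival order, while it reduces the variance in the covariate directions by a factor of at least five.

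For the average treatment effect, we construct an exactly unbiased and asymptotically normal regression estimator. With a ridge start, the usual standard error from the analysis of covariance is conservative for it.

The proofs rest on two facts. Recursive least squares is stable under any feedback with slope at least $-1/4$, which is exactly the smallest slope of (1). This stability in turn gives a Poincaré inequality whose constant does not depend on $n$ or $p$.

## 2. The Design and the Estimators

### 2.1 The design and its linearization

The regression in (1) is singular at first, so the rule needs a start-up. We fix a matrix $G_0\succeq0$ and an integer $m\ge0$, and put
$$G_t=G_0+\sum_{s\le t}x_sx_s^\top ,$$
where $G_m$ is invertible. The first $m$ units are assigned by fair coins. The two main cases are a *ridge start*, with $m=0$, and a *burn-in*, with $G_0=0$.

Define the strictly lower triangular matrix $A$ by
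$$A_{ts}=x_t^\top G_{t-1}^{-1}x_s\quad(t>m,\ s<t),\qquad A_{ts}=0\ \text{ otherwise}.$$
The vector of predictions is $z=Aa$. With $\mathcal F_t=\sigma(a_1,\dots,a_t)$, we consider rules of the form
$$\Pr(a_t=1\mid\mathcal F_{t-1})=\{1-\phi(z_t)\}/2,\tag{2}$$
where $\phi$ is odd. Atkinson's rule has $\phi(z)=2z/(1+z^2)$. Because $\phi$ is odd, $a$ and $-a$ have the same law.

The innovations $\xi_t=a_t+\phi(z_t)$ are martingale differences, with $|\xi_t|\le2$ and conditional variance $1-\phi(z_t)^2$. Put
$$\rho=\phi'(0),\qquad r(z)=\rho z-\phi(z),\qquad R=(I+\rho A)^{-1}.$$
With $r$ applied coordinatewise,
$$a=R\xi+R\,r(z).\tag{3}$$
The matrix $R$ depends only on the covariates and their order.

### 2.2 Point and variance estimators

Let $Y_t(1)$ and $Y_t(0)$ be fixed potential outcomes, and let $Y$ be the vector of observed outcomes. Write $\tau_t=Y_t(1)-Y_t(0)$ and $\tau=n^{-1}\sum_t\tau_t$. Define
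$$y_t=Y_t(1)+Y_t(0),\qquad e=(I-H)y,\qquad T=\operatorname{diag}(\tau_1,\dots,\tau_n),$$
so that $2Y=y+Ta$. The unadjusted estimator $2a^\top Y/n$ has error $y^\top a/n$.

Under complete randomization, Lei and Ding (2021) showed that the leading bias of regression adjustment is a sum weighted by the leverage scores, and they corrected it. Here the appropriate weights are
$$\omega_t=E\{a_t(Ha)_t\},$$
which equal $H_{tt}$ under fair coins. They do not involve the outcomes, and can be computed to any accuracy by simulating the design. We use
$$\hat\tau=\frac2n\Big\{a^\top(I-H)Y+\sum_t\omega_ta_tY_t\Big\},\qquad \hat\sigma^2=\frac4n\,\mathrm{RSS},$$
where RSS is the residual sum of squares from regressing $Y$ on $X$ and $a$.

## 3. Main Results

### 3.1 Regularity conditions

Below, $C$, $\delta$, $\kappa_0$ and $\gamma\in[1/2,1)$ are positive constants that depend only on $\phi$, and on $B$ where it appears. The first condition concerns the allocation function.

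**Assumption 1.** The function $\phi:\mathbb R\to[-1,1]$ is odd and has two bounded continuous derivatives. Moreover, $\phi'\ge-1/4$ and $\rho\ge0$.

Atkinson's rule satisfies Assumption 1 with $\rho=2$. Indeed, $\phi'(z)=2(1-z^2)/(1+z^2)^2$ has minimum $-1/4$, attained at $z^2=3$.

The second condition is used only in Theorem 1.

**Assumption 2.** For some $B\ge1$ and all $t\ge Bp$,
$$\|x_t\|^2\le Bp,\qquad B^{-1}tI\preceq\sum_{s\le t}x_sx_s^\top\preceq BtI .$$

Assumption 2 allows trends and dependence among units. It also holds with high probability in standard sampling models; see Supplementary Material II.

The remaining results use the sequential leverage scores
$$h_t=x_t^\top G_{\max(t-1,m)}^{-1}x_t,\qquad \kappa=\max_{1\le t\le n}h_t .$$

**Assumption 3.** Either (i) $\sup|\phi|<1$ and $\kappa\le\kappa_0$, or (ii) $n\ge3$ and $\kappa\log^2n\le\kappa_0$.

Case (ii) covers the unmodified rule (1). Case (i) covers versions of it whose probabilities stay away from zero and one.

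Consider the ridge start $G_0=\lambda I$, and suppose that $\|x_t\|^2\le Bp$ and $X^\top X\succeq nI/B$. Then $\kappa\le Bp/\lambda$ for every arrival order, and the ridge is negligible if $\lambda=o(n)$. Both requirements can be met when $p=o(n)$ in case (i), and when $p=o(n/\log^2n)$ in case (ii).

Let $J$ count the doublings of information after the start-up. That is, $J$ is the largest integer for which there are $m=t_0<\dots<t_J\le n$ with $G_{t_j}\succeq2G_{t_{j-1}}$.

The last condition concerns the outcomes.

**Assumption 4.** As $n\to\infty$, $n^{-1}\sum_t\{Y_t(1)^2+Y_t(0)^2\}=O(1)$, $\liminf\|e\|^2/n>0$, and $\max_te_t^2=o(n)$.

### 3.2 The loss

**Theorem 1.** *Let $G_0=0$. Suppose that the first $\lceil Bp\rceil$ units are assigned in an arbitrary way and that the later units follow (2). Under Assumptions 1 and 2,*
$$\Big|\frac{EL_n}{p}-\frac1{1+2\rho}\Big|\le C\Big(\frac pn\Big)^{\delta},\qquad 
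E\Big|\frac{L_n}{p}-\frac1{1+2\rho}\Big|\le C\Big(\frac pn\Big)^{\delta}+\frac C{p^{1/2}} .$$

For Atkinson's rule, $EL_n\sim p/5$ throughout the range $p=o(n)$. If also $p\to\infty$, then $L_n/p\to1/5$ in probability.

The restriction on $p$ cannot simply be dropped. Take the indicators of $p$ strata of size three, and assign the first unit of each stratum by a fair coin. Rule (1) puts the second unit in the opposite arm, so $L_n=p/3$.

### 3.3 Covariance matrix and asymptotic normality

The next theorem shows that the second term in (3) is negligible in every direction. Here and in Theorem 3, $y$ is an arbitrary vector.

**Theorem 2.** *Under Assumptions 1 and 3, for every $y\in\mathbb R^n$,*
$$E(y^\top a-y^\top R\xi)^2\le C\kappa\|y\|^2,\qquad \|\operatorname{cov}(a)-RR^\top\|\le C\kappa^{1/2}.$$

**Corollary 1.** *Suppose that Assumptions 1 and 3 hold.*

*(i) With a ridge start,*
$$\operatorname{cov}(a)\preceq(1+C\kappa^{1/2})I,\qquad \operatorname{cov}(X^\top a)\preceq\frac{1+C\kappa^{1/2}}{1+2\rho}\,G_n .$$

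*(ii) With any start-up for which $J\ge1$, and for every $\beta\neq0$,*
$$\Big|\frac{\operatorname{var}(\beta^\top X^\top a)}{\|X\beta\|^2}-\frac1{1+2\rho}\Big|\le C(\kappa^{1/2}+\gamma^J).$$

The diagonal entries of $\operatorname{cov}(a)$ equal one, so the first bound in (i) is asymptotically the best possible. Part (ii) shows that the factor $1/5$ applies to every combination of the covariates, and not only on average.

**Theorem 3.** *Under Assumptions 1 and 3, for every $y\ne0$,*
$$d_K\Big(\frac{y^\top a}{\|R^\top y\|},\,N(0,1)\Big)\le C\Big(\kappa+\frac{\max_ty_t^2}{\|y\|^2}\Big)^{1/5}.$$

Theorem 3 gives the limit law of the unadjusted estimator. It also gives the null distribution of randomization tests based on linear statistics, including linear rank statistics.

If the units arrive in random order, Proposition E.1 shows that Atkinson's rule has
$$\|R^\top y\|^2=\|(I-H)y\|^2+\tfrac15\|Hy\|^2+o_P(\|y\|^2).$$
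Thus the variance formula familiar from fixed $p$ remains valid up to $p=o(n/\log^2n)$.

### 3.4 Inference for the average treatment effect

Let $\sigma_n^2=\|R^\top e\|^2/n$.

**Theorem 4.** *Suppose that Assumptions 1, 3 and 4 hold, that $\kappa\to0$, and that $J\ge1$. Then $E\hat\tau=\tau$,*
$$n^{1/2}(\hat\tau-\tau)/\sigma_n\rightsquigarrow N(0,1),\qquad\text{and}\qquad \hat\sigma^2\ge\|e\|^2/n-o_P(1).$$
*With a ridge start, $\sigma_n^2\le\{1+o(1)\}\|e\|^2/n$. The Wald intervals based on $\hat\tau$ and $\hat\sigma/n^{1/2}$ are then asymptotically conservative.*

Theorem 4 requires neither a linear model nor a constant treatment effect. The quantity $\|e\|^2/n$ is the variance that an oracle linear adjustment would attain under fair coins.

### 3.5 Comparison with existing results

The results of Smith (1984a) and Ma et al. (2020) fix $p$ and average over independent covariates. Ours allow $p$ to be almost linear in $n$ and condition on the covariates. Theorem 3 extends the martingale approach of Smythe and Wei (1983) from an intercept to a diverging number of covariates.

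Other designs have guarantees with many covariates. Bhat et al. (2020) optimize sequential allocation under elliptical covariate distributions. The Gram–Schmidt walk of Harshaw et al. (2024) can achieve stronger balance, but it needs all the covariates in advance. The self-balancing walk of Alweiss et al. (2021), adapted to experiments by Arbour et al. (2022), is sequential and has linear feedback. These analyses do not apply to (1).

Our theory has three limitations. Theorems 2–4 need a start-up with the weight of many more than $p$ units, although Theorem 1 does not. We do not know whether the factor $\log^2n$ in Assumption 3(ii) is necessary. Finally, we do not determine the limiting loss when $p$ is proportional to $n$.

# Supplementary Material I: Proofs

Section A states the lemmas and Section B derives the main results from them. Sections C and D prove the lemmas.

## A. Technical Lemmas

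### A.1 Some general results for recursive least squares

Let $K\ge1$ bound $|\phi'|$ and $|\phi''|$. Call a diagonal matrix $\Theta$ *admissible* if its entries $\theta_t$ lie in $[-1/4,K]$. Let $P$ be the projection onto the coordinates $t>m$, and let $\bar h=\max_{t>m}h_t$. The first two lemmas are deterministic and assume only that $\bar h\le\kappa_0$.

**Lemma A.1.**

*(i) For $k\ge m$ and $v\in\mathbb R^p$, $\sum_{t>k}(x_t^\top G_{t-1}^{-1}v)^2\le2v^\top G_k^{-1}v$. Moreover, $\sum_sA_{ts}^2\le h_t$ and $\sum_tA_{ts}^2\le2h_s$.*

*(ii) $\|P-A\|^2\le1+\bar h$, and hence $\|A\|\le3$.*

*(iii) $\|(I+\Theta A)^{-1}\|\le C$ for every admissible $\Theta$. In particular, $\|R\|\le C$.*

By (i) and the Schur test, the matrix with entries $A_{ts}^2$ has operator norm at most $2\kappa$.

**Lemma A.2.** *Let $\Theta$ be admissible, and let $u$ solve $u+A^\top\Theta u=X\beta$. There are nonnegative numbers $\mathcal E_m\le\dots\le\mathcal E_n=\beta^\top G_n\beta$ such that, for $t>m$,*
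$$\mathcal E_t-\mathcal E_{t-1}=(1+2\theta_t-\theta_t^2h_t)u_t^2\ge u_t^2/4,\qquad u_t^2\le h_t\mathcal E_t .$$
*Also $\sum_{s\le m}u_s^2\le\mathcal E_m$. If $m\le s<t$ and $G_t\succeq2G_s$, then $\mathcal E_s\le\gamma\mathcal E_t$.*

### A.2 Some results for the assignment vector

Let $a^s$ be the vector $a$ with its $s$-th sign reversed. For $f:\{-1,1\}^n\to\mathbb R$, put
$$D_sf(a)=a_s\{f(a)-f(a^s)\}/2,\qquad Df=(D_sf)_{s\le n}.$$
Reversing $a_s$ changes $z_t$ by $-2a_sA_{ts}$. Hence Taylor's theorem gives, for $g=\phi$ or $g=r$,
$$|D_s\,g(z_t)-A_{ts}g'(z_t)|\le KA_{ts}^2.\tag{A.1}$$

**Lemma A.3 (Poincaré inequality).** *Under Assumptions 1 and 3(i), $\operatorname{var}f(a)\le C\,E\|Df\|^2$ for every $f$.*

**Lemma A.4.** *Under Assumptions 1 and 3, for all $u\in\mathbb R^n$ and $M\in\mathbb R^{n\times n}$,*
$$\operatorname{cov}(a)\preceq CI,\qquad E\{u^\top r(z)\}^2\le C\kappa\|u\|^2,\qquad \operatorname{var}(a^\top Ma)\le C\|M\|_F^2 .$$

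The last bound plays the role that the variance bound for quadratic forms plays under complete randomization in Lei and Ding (2021). The first bound and Lemma A.1(i) give
$$E\phi(z_t)^2\le K^2Ez_t^2\le C\kappa.\tag{A.2}$$

## B. Proofs of the Main Results

### B.1 Proof of Theorem 1

Put $N=n/p$. Since $0\le L_n\le n$, we may assume that $N$ exceeds a large constant.

By Assumption 2, $G_t$ at least doubles when $t\ge Bp$ is multiplied by $\lceil2B^2\rceil$. Hence there is $\alpha\in(0,1)$ such that, whenever Lemma A.2 applies with some $m\ge Bp$,
$$\mathcal E_t\le C(t/n)^\alpha\mathcal E_n\qquad(t\ge m).\tag{B.1}$$

Set $\epsilon=\alpha/4$ and $m=\lceil pN^\epsilon\rceil$, and define $A$, $P$ and $R$ with this $m$. For $t>m$, the rule uses $z_t=(Aa)_t$, and $h_t\le Cp/t$. Thus $\bar h\le CN^{-\epsilon}\le\kappa_0$, and
$$\sum_{t>m}h_t^2\le Cp^2/m\le CpN^{-\epsilon},\qquad m(m/n)^\alpha\le CpN^{-\epsilon}.\tag{B.2}$$

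*Comparison with a linear process.* Let $\tilde a=RP\xi$, $\tilde z=A\tilde a$ and $d=a-\tilde a$. For $t\le m$ we have $d_t=a_t$. For $t>m$,
$$d_t=-\{\phi(z_t)-\phi(\tilde z_t)\}+r(\tilde z_t).$$
By the mean value theorem, $(I+\Theta A)d=v$ for a random admissible $\Theta$, where $v_t=a_t$ for $t\le m$ and $v_t=r(\tilde z_t)$ for $t>m$.

The variable $\tilde z_t$ is a linear combination of the $\xi_s$. By Lemma A.1, its coefficients are deterministic with squared norm at most $Ch_t$. Azuma's inequality therefore gives $E\tilde z_t^4\le Ch_t^2$. Since $|r(z)|\le Kz^2/2$, (B.2) yields $E\|Pv\|^2\le CpN^{-\epsilon}$.

For $\|X\beta\|=1$, apply Lemma A.2 pathwise to obtain
$$\beta^\top X^\top d=u^\top v\le(m\mathcal E_m)^{1/2}+2\|Pv\| .$$
Take the supremum over $\beta$, and use (B.1), (B.2) and Lemma A.1. This gives
$$E\|Hd\|^2\le CpN^{-\epsilon},\qquad E\|Ad\|^2\le CE\|v\|^2\le Cm.\tag{B.3}$$

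*Loss of the linear process.* We have $\|H\tilde a\|^2=\xi^\top M\xi$ with $M=PR^\top HRP$. Apply Lemma A.2 with $\Theta=\rho I$. If $\|X\beta\|=1$ and $u=R^\top X\beta$, then
$$\|Pu\|^2=(1+2\rho)^{-1}+O(\bar h+\mathcal E_m).$$
Summing over an orthonormal basis of the column space of $X$ gives
$$\operatorname{tr}M=p\{(1+2\rho)^{-1}+O(N^{-\epsilon})\}.$$
For $t>m$, the entry $M_{tt}$ is the supremum of $u_t^2$ over $\|X\beta\|=1$. Therefore
$$M_{tt}\le Ch_t(t/n)^\alpha\le C(p/m)(m/n)^\alpha .$$
Since $z_t=\tilde z_t+(Ad)_t$, it follows from (B.3) that
$$\sum_{t>m}M_{tt}E\phi(z_t)^2\le C\bar h\operatorname{tr}M+Cp(m/n)^\alpha\le CpN^{-\epsilon}.\tag{B.4}$$
Hence $E\xi^\top M\xi=p\{(1+2\rho)^{-1}+O(N^{-\epsilon})\}$.

The off-diagonal part of $\xi^\top M\xi$ is $2\sum_t\xi_t\sum_{s<t}M_{ts}\xi_s$. It is a martingale with variance at most $4\|M\|_F^2\le4\|M\|\operatorname{tr}M\le Cp$.

For the diagonal part, note that $|\xi_t^2-1|\le3|\phi(z_t)|$. The Cauchy–Schwarz inequality and (B.4) give
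$$E\Big|\sum_{t>m}M_{tt}(\xi_t^2-1)\Big|\le CpN^{-\epsilon/2}.$$

Finally, $|L_n-\|H\tilde a\|^2|\le2\|H\tilde a\|\|Hd\|+\|Hd\|^2$, which has expectation at most $CpN^{-\epsilon/2}$ by (B.3). Both claims follow with $\delta=\epsilon/2$. ∎

### B.2 Proofs of Theorem 2 and Corollary 1

Let $u=R^\top y$, so that $\|u\|\le C\|y\|$. By (3), $y^\top a-u^\top\xi=u^\top r(z)$, and Lemma A.4 gives the first bound of Theorem 2. By (A.2),
$$E(u^\top\xi)^2=\sum_tu_t^2\{1-E\phi(z_t)^2\}=\|u\|^2\{1+O(\kappa)\}.$$
The triangle inequality in $L^2$ now gives $|\operatorname{var}(y^\top a)-\|u\|^2|\le C\kappa^{1/2}\|y\|^2$. This is the second bound.

For Corollary 1(i), we have $P=I$. Write $I+\rho A=(1+\rho)I-\rho(I-A)$. Lemma A.1(ii) then gives $\|(I+\rho A)w\|\ge(1-\rho\kappa/2)\|w\|$ for all $w$. Hence
$$\|R\|\le1+C\kappa\qquad(m=0).\tag{B.5}$$
Lemma A.2 with $\Theta=\rho I$ gives $\|R^\top X\beta\|^2\le\beta^\top G_n\beta/(1+2\rho-\rho^2\kappa)$. Part (i) follows from these two bounds and Theorem 2.

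For part (ii), Lemma A.2 gives
$$\Big|\|R^\top X\beta\|^2-\frac{\mathcal E_n}{1+2\rho}\Big|\le C(\kappa\mathcal E_n+\mathcal E_m)\le C(\kappa+\gamma^J)\mathcal E_n .$$
Also $G_0\preceq2^{-J}G_n$, so $(1-2^{-J})\mathcal E_n\le\|X\beta\|^2\le\mathcal E_n$. Apply Theorem 2 again. ∎

### B.3 Proof of Theorem 3

For martingale differences $\zeta_t$, Haeusler (1988, Theorem 1) proves that
$$d_K\Big(\sum_t\zeta_t,N(0,1)\Big)\le C\Big[\sum_tE\zeta_t^4+E\Big\{\sum_tE(\zeta_t^2\mid\mathcal F_{t-1})-1\Big\}^2\Big]^{1/5}.$$
Take $u=R^\top y$ and $\zeta_t=u_t\xi_t/\|u\|$. Since $y=u+\rho A^\top u$, Lemma A.1 gives
$$\|y\|\le(1+3\rho)\|u\|,\qquad |u_t|\le|y_t|+\rho(2\kappa)^{1/2}\|u\|.\tag{B.6}$$
The first term in the bracket is therefore at most $C(\kappa+\max_ty_t^2/\|y\|^2)$.

The difference inside the second term equals $-\sum_tu_t^2\phi(z_t)^2/\|u\|^2$, which lies in $[-1,0]$. By (A.2), the second term is at most $C\kappa$.

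By Theorem 2 and (B.6), the remainder $(y^\top a-u^\top\xi)/\|u\|$ exceeds $\kappa^{1/3}$ in absolute value with probability at most $C\kappa^{1/3}$. It thus adds at most $C\kappa^{1/3}$ to the Kolmogorov distance. ∎

### B.4 Proof of Theorem 4

Since $J\ge1$, we have $X^\top X\succeq G_n/2$. Therefore $H_{tt}\le2\kappa$ and $p\le2\kappa n$. By Lemma A.4,
$$|\omega_t|=|\{\operatorname{cov}(a)H\}_{tt}|\le CH_{tt}^{1/2}\le C\kappa^{1/2}.$$

Put $Q=a^\top HTa$, whose mean is $\sum_t\omega_t\tau_t$. Substituting $2Y=y+Ta$ into the definition of $\hat\tau$ gives
$$n(\hat\tau-\tau)=e^\top a+\sum_t\omega_ty_ta_t-(Q-EQ).$$
Each term has mean zero, so $\hat\tau$ is unbiased.

By Lemma A.4, the second term has variance at most $C\kappa\|y\|^2$. The third has variance at most $C\|HT\|_F^2=C\sum_t\tau_t^2H_{tt}$. Both variances are $o(n)$. By (B.6) and Assumption 4, $\sigma_n$ is bounded away from zero, so Theorem 3 applied to $e$ gives the normal limit.

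Let $\hat s=2a^\top(I-H)Y/(n-L_n)$ be the least squares estimate of the treatment effect. Since $EL_n\le Cp=o(n)$, we have $\hat s=O_P(1)$. Moreover,
$$4\,\mathrm{RSS}=\|e+(I-H)(T-\hat sI)a\|^2\ge\|e\|^2+2e^\top Ta-2\hat s\,e^\top a .$$
By Lemma A.4 and Assumption 4, $e^\top a=O_P(n^{1/2})$ and $e^\top Ta=O_P(\|Te\|)=o_P(n)$. This proves the bound for $\hat\sigma^2$. The last claim follows from (B.5). ∎

## C. Proof of the Poincaré Inequality

The argument is a discrete version of the proof of functional inequalities by martingale representation (Capitaine et al., 1997). A single sign reversal is not infinitesimal, so we also have to control the resulting change of measure.

Let $f_t(a_1,\dots,a_t)=E(f\mid\mathcal F_t)$. It is defined for every history because $\sup|\phi|<1$. Put $\Gamma_t=D_tf_t$. Then $\Gamma_t$ is $\mathcal F_{t-1}$-measurable and $f_t-f_{t-1}=\Gamma_t\xi_t$. Hence $\operatorname{var}f\le E\|\Gamma\|^2$.

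*Change of measure.* Fix $s$, and let $z_t^s=z_t-2a_sA_{ts}$. Given $\mathcal F_s$, let $\Pr^s$ be the law under which each later $a_t$ has conditional mean $-\phi(z_t^s)$. This is the law of the future had $a_s$ been reversed. Its density with respect to the true conditional law is
$$\Lambda_s=\prod_{t>s}\frac{1-a_t\phi(z_t^s)}{1-a_t\phi(z_t)} .$$
Given $\mathcal F_{t-1}$, the $t$-th factor has mean one and second moment
$$1+\frac{\{\phi(z_t^s)-\phi(z_t)\}^2}{1-\phi(z_t)^2}\le1+CA_{ts}^2 .$$
Since $\sum_tA_{ts}^2\le2\kappa$, it follows that
$$E\{(\Lambda_s-1)^2\mid\mathcal F_s\}\le C\kappa.\tag{C.1}$$

*An equation for $\Gamma$.* Under $\Pr^s$, the sequence $f_t(a^s)$, $t\ge s$, is a martingale. The sequence $f_t(a)$ has conditional mean increments $\Gamma_t\{\phi(z_t)-\phi(z_t^s)\}$. Subtract the two sequences, take expectations at time $n$, and multiply by $a_s/2$. We obtain
$$E(\Lambda_sD_sf\mid\mathcal F_s)=\Gamma_s+E\Big\{\Lambda_s\sum_{t>s}\Gamma_t\,D_s\phi(z_t)\,\Big|\,\mathcal F_s\Big\}.\tag{C.2}$$

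Let $\Theta=\operatorname{diag}\{\phi'(z_t)\}$, which is admissible, and let $W=A^\top\Theta\Gamma$. By (A.1), the sum in (C.2) equals $W_s+V_s$, where $|V_s|\le K\sum_tA_{ts}^2|\Gamma_t|$. Lemma A.1 gives
$$\|W\|\le3K\|\Gamma\|,\qquad \|V\|\le2K\kappa\|\Gamma\| .$$
Define $\eta_s=E(\Gamma_s+W_s\mid\mathcal F_s)$. By (C.2),
$$\eta_s=E\{\Lambda_s(D_sf-V_s)-(\Lambda_s-1)W_s\mid\mathcal F_s\}.$$
Apply the conditional Cauchy–Schwarz inequality and (C.1), and sum over $s$. This yields
$$E\|\eta\|^2\le CE\|Df\|^2+C\kappa E\|\Gamma\|^2.\tag{C.3}$$

*Inversion.* Let $w=(I+\Theta A)^{-1}\Gamma$. Since $w_t=\Gamma_t-\phi'(z_t)\sum_{s<t}A_{ts}w_s$, induction shows that $w_t$ is $\mathcal F_{t-1}$-measurable. By Lemma A.1(iii), $\|w\|\le C\|\Gamma\|$ pathwise. Consequently,
$$E\|\Gamma\|^2=E\,\Gamma^\top(I+\Theta A)w=E(\Gamma+W)^\top w=E\,\eta^\top w\le C\,(E\|\eta\|^2\,E\|\Gamma\|^2)^{1/2}.$$
Thus $E\|\Gamma\|^2\le CE\|\eta\|^2$. When $\kappa_0$ is small enough, the last term of (C.3) can be absorbed, and $E\|\Gamma\|^2\le CE\|Df\|^2$. ∎

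## D. Proofs of the Other Lemmas

**Proof of Lemma A.1.** For $t>m$, the Sherman–Morrison formula reads
$$G_{t-1}^{-1}-G_t^{-1}=G_{t-1}^{-1}x_tx_t^\top G_{t-1}^{-1}/(1+h_t).\tag{D.1}$$
Summing over $t>k$ gives the first claim in (i). Taking $v=x_s$ and $k=\max(s,m)$ gives the bound on the columns of $A$. The bound on the rows follows from $\sum_{s<t}x_sx_s^\top\preceq G_{t-1}$.

For $w\in\mathbb R^n$, put $c=Aw$, $b_t=\sum_{s\le t}w_sx_s$ and $q_t=b_t^\top G_t^{-1}b_t$. Then $q_m\le\sum_{s\le m}w_s^2$. By (D.1), for $t>m$,
$$q_t-q_{t-1}=w_t^2-\frac{(w_t-c_t)^2}{1+h_t}=\frac{h_tw_t^2+2w_tc_t-c_t^2}{1+h_t}.\tag{D.2}$$
This is the identity for recursive residuals (Brown et al., 1975). Sum the first expression and use $q_n\ge0$. We get
$$\sum_{t>m}\frac{(w_t-c_t)^2}{1+h_t}\le\|w\|^2,$$
which proves (ii).

Part (iii) is a passivity argument of the kind used in recursive identification (Ljung, 1977). Let $v=w+\Theta c$, so that $v_s=w_s$ for $s\le m$. Then
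$$c_t^2-2w_tc_t=(1+2\theta_t)c_t^2-2v_tc_t,\qquad 1+2\theta_t\ge1/2 .$$
Summing the second expression in (D.2) gives
$$\tfrac14\|c\|^2\le\|v\|^2+2\|v\|\|c\|+\bar h\|w\|^2 .$$
Here $\|w\|^2\le2\|v\|^2+2K^2\|c\|^2$. If $\bar h\le1/(16K^2)$, it follows that $\|c\|\le C\|v\|$, and hence $\|w\|\le C\|v\|$. ∎

**Proof of Lemma A.2.** Put $\beta_n=\beta$, and for $t>m$ put
$$\beta_{t-1}=\beta_t-\theta_tu_tG_{t-1}^{-1}x_t .$$
The equation defining $u$ says exactly that $u_t=x_t^\top\beta_{\max(t,m)}$. Let $\mathcal E_t=\beta_t^\top G_t\beta_t$. Expanding the square gives
$$\mathcal E_{t-1}=\beta_t^\top G_{t-1}\beta_t-2\theta_tu_t^2+\theta_t^2h_tu_t^2=\mathcal E_t-(1+2\theta_t-\theta_t^2h_t)u_t^2 .$$
The factor in parentheses is at least $1/4$ when $\bar h\le1/(4K^2)$.

The bound $u_t^2\le h_t\mathcal E_t$ follows from the Cauchy–Schwarz inequality. Also $\sum_{s\le m}u_s^2=\beta_m^\top(G_m-G_0)\beta_m\le\mathcal E_m$.

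For the last claim, Lemma A.1(i) and the Cauchy–Schwarz inequality give
$$\|G_s^{1/2}(\beta_t-\beta_s)\|^2\le2K^2\sum_{s<k\le t}u_k^2\le8K^2(\mathcal E_t-\mathcal E_s).$$
If $G_t\succeq2G_s$, then $\beta_t^\top G_s\beta_t\le\mathcal E_t/2$. Therefore
$$\mathcal E_s^{1/2}\le(\mathcal E_t/2)^{1/2}+\{8K^2(\mathcal E_t-\mathcal E_s)\}^{1/2}.$$
This forces $\mathcal E_s\le\gamma\mathcal E_t$ for some $\gamma<1$ that depends only on $K$. ∎

**Proof of Lemma A.4.** We first work under Assumption 3(i). Lemma A.3 applied to linear functions gives $\operatorname{cov}(a)\preceq CI$, and hence $Ez_t^2\le C\kappa$.

The function $f=u^\top r(Aa)$ is odd, so it has mean zero. By (A.1), Lemma A.1 and the bound $|r'(z)|\le K|z|$,
$$\|Df\|\le3K\Big(\sum_tu_t^2z_t^2\Big)^{1/2}+2K\kappa\|u\| .$$
Lemma A.3 now gives the second bound.

For the third, $D_s(a^\top Ma)=\sum_{t\ne s}(M_{st}+M_{ts})a_t$. The first bound gives $E\|D(a^\top Ma)\|^2\le C\|M\|_F^2$, and Lemma A.3 applies.

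Now suppose that Assumption 3(ii) holds. Let $\chi$ be a smooth odd function with $\chi(v)=v$ for $|v|\le1/2$, $0\le\chi'\le1$ and $|\chi|\le3/4$. The rule $\bar\phi=\chi\circ\phi$ satisfies Assumptions 1 and 3(i), and it agrees with $\phi$ on $|z|\le1/(2K)$. Let $\bar a$ and $\bar z$ be generated by $\bar\phi$ from the same uniform random variables as $a$ and $z$.

We bound the tails of $\bar z_t$ by the iteration of Aida and Stroock (1994). Let $Z(\lambda)=Ee^{\lambda\bar z_t}$. For $|\lambda|\kappa^{1/2}\le1$,
$$|D_se^{\lambda\bar z_t/2}|\le|\lambda A_{ts}|e^{\lambda\bar z_t/2}.$$
Lemma A.3 therefore gives $Z(\lambda)-Z(\lambda/2)^2\le C\lambda^2\kappa Z(\lambda)$. If also $C\lambda^2\kappa\le1/2$, then iterating and using $E\bar z_t=0$ yields
$$Z(\lambda)\le\prod_{j\ge0}(1-4^{-j}/2)^{-2^j}\le e^2 .$$
By Markov's inequality and a union bound,
$$\Pr\{\max_t|\bar z_t|>1/(2K)\}\le Cn\exp(-\delta\kappa^{-1/2})\le C\kappa n^{-2},$$
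where the last step uses Assumption 3(ii).

Outside this event, the two processes coincide, and so do their remainders $r(z)$. For both processes, we always have
$$|u^\top a|\le n^{1/2}\|u\|,\qquad |u^\top r(z)|\le Cn^{1/2}\|u\|,\qquad |a^\top Ma|\le n\|M\|_F .$$
The three bounds for $\bar a$ thus carry over to $a$. ∎

# Supplementary Material II: Discussion of the Assumptions

## E. Randomly Sampled or Randomly Ordered Units

Suppose that the $x_t$ are independent and isotropic, and that each consists of an intercept and independent, centered, uniformly bounded coordinates. Then $\|x_t\|^2=O(p)$.

By Vershynin (2012, Theorem 5.39), there are constants $c_1,c_2>0$ such that the following holds for each $t\ge c_1p$. The eigenvalues of $t^{-1}\sum_{s\le t}x_sx_s^\top$ lie in $[1/2,3/2]$, except with probability $2e^{-c_2t}$. A union bound shows that Assumption 2 holds with probability tending to one as $B\to\infty$, uniformly in $n$ and $p$.

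Next we consider a fixed population whose units arrive in uniformly random order.

**Proposition E.1.** *Suppose that Assumption 1 holds, that $X^\top X=nI$, and that $\max_t\|x_t\|^2\le Bp$. Let $(G_0,m)$ be $(\lambda I,0)$ or $(0,\lambda)$, where the integer $\lambda$ satisfies $p\log^2n=o(\lambda)$ and $\lambda=o(n)$. Over the random order, $\kappa\log^2n\to0$ and $J\to\infty$ in probability. Moreover, for any values $y$ attached to the units, with $e=(I-H)y$,*
$$\|R^\top y\|^2=\|e\|^2+\frac{\|Hy\|^2}{1+2\rho}+o_P(\|y\|^2).$$

**Proof.** The matrix Chernoff bound for sampling without replacement (Tropp, 2011, Theorem 2.2) gives
$$\Pr(\|G_t-G_0-tI\|>t/2)\le2p\exp\{-t/(10Bp)\}.$$
Let $\Omega$ be the event that $\|G_t-G_0-tI\|\le t/2$ for all $t\ge\lambda$. Then $\Pr(\Omega)\to1$. On $\Omega$, we have $\kappa\le2Bp/\lambda$ and $G_{10t}\succeq2G_t$ for $\lambda\le t\le n/10$. This proves the first two claims.

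Let $S_t=\sum_{s\le t}x_se_s$. Since $X^\top e=0$, the variance formula for sampling without replacement gives
$$E\|S_t\|^2\le\frac{t(n-t)}{n(n-1)}Bp\|e\|^2 .$$
Given the first $t-1$ units, the conditional mean of $x_tx_t^\top$ is at most $nI/(n-t+1)$. For $t>m$, the event $\Omega$ implies $\|G_{t-1}^{-1}\|\le C/t$, and the latter condition depends only on those units. Since $(Ae)_t=x_t^\top G_{t-1}^{-1}S_{t-1}$,
$$E(\|Ae\|^2;\Omega)\le\sum_t\frac{Cp}{tn}\|e\|^2=o(\|e\|^2).$$

Put $U=P-A$. By Lemma A.1(ii), on $\Omega$,
$$\|U^\top e-e\|^2\le\kappa\|e\|^2+2\|(I-P)e\|^2+2e^\top Ae .$$
Also $E\|(I-P)e\|^2=(m/n)\|e\|^2$. It follows that both $Ae$ and $A^\top e=Pe-U^\top e$ have norm $o_P(\|e\|)$. The same then holds for
$$Re-e=-\rho RAe\qquad\text{and}\qquad R^\top e-e=-\rho R^\top A^\top e .$$
Hence $\|R^\top e\|^2=\|e\|^2\{1+o_P(1)\}$. Since $e^\top Hy=0$, we also have
$$(R^\top e)^\top R^\top Hy=(Re)^\top Hy+o_P(\|y\|^2)=o_P(\|y\|^2).$$
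Finally, the proof of Corollary 1(ii) gives $\|R^\top Hy\|^2=\{(1+2\rho)^{-1}+o_P(1)\}\|Hy\|^2$. Expanding $\|R^\top(e+Hy)\|^2$ completes the proof. ∎
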